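\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fro}[1]{\lVert#1\rVert_{\mathrm F}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal C_{\mathrm{PPT}}}
\newcommand{\cS}{\mathcal C_{\mathrm{sep}}}
\newcommand{\bW}{\mathbf W}
\newcommand{\KL}{\mathsf K}
\title{\bfseries Gaussian entanglement in polynomial time:\\
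geodesic interior-point methods and optimal channel simulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The entanglement and secret key that can be drawn from a Gaussian optical
state are bounded by its Gaussian Rains entanglement and its Gaussian relative
entropy of entanglement. Mishra and Wilde showed that both are geodesically
convex minimizations, but the cost of their algorithm can be exponential in
the length of the input. We compute both quantities deterministically in time
polynomial in the input length and the number of accuracy bits. For $N$ modes
and a covariance matrix of norm at most $\Lambda$, accuracy $\varepsilon$
takes $O(\sqrt N\,P+(\sqrt N+\ln\xi)\,\xi\sqrt P)$ Newton steps, where
$\xi=1+\ln(N\Lambda)$ and $P=1+\ln(N\xi/\varepsilon)$. At high accuracy this is
the standard interior-point count for a semidefinite program, although our
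problem is not convex. The proof uses a barrier for the uncertainty relation
adapted to matrix geometric means, a linear bound on the energy of an optimal
reference, and a path-following method with a moving center. We also show that
the earlier algorithm needs exponentially many iterations on explicit two-mode
states. Finally, we reduce the search for the best Gaussian teleportation
resource of a multimode channel to a single problem of the same kind. This
gives a polynomial-time computable bound on two-way assisted capacities.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
An optical link is judged by the entanglement and secret key that it can
deliver. Rains entanglement limits the first of these \cite{Rains}, and the
relative entropy of entanglement (REE) limits both \cite{VP,HHHO}. Each is a
minimum of relative entropy over a set of references. For a Gaussian state,
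keeping only Gaussian references gives upper bounds $R_G$ and $E_R^G$ that
are defined by finite matrices. A bound of this kind is useful for a large
device only if its cost grows moderately with the number of modes and with
the squeezing.

Mishra and Wilde \cite{MW} found the geometry behind these bounds. They wrote
Gaussian relative entropy as an integral of matrix inverses and proved that
it is convex along matrix geometric means. They also proved that $R_G$ is the
minimum over Gaussian references with positive partial transpose (PPT). Their
convex-majorization algorithm reaches accuracy $\varepsilon$ after
$O(M^2\Lambda^2\ln(B/\varepsilon))$ semidefinite programs. Here $\Lambda$
bounds the norm of the input covariance matrix, $B$ bounds the initial
objective, and $M$, which is exponential in $B$, bounds the reference.
They ask for a running time polynomial in the encoded input size, for
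sharper bounds on optimal references, and for an efficient optimization over
the Gaussian resources that simulate a channel
\cite[Section~10.2]{MW}. We settle these three questions.

General methods for geodesically convex problems are the natural point of
comparison. Hu and Simchi-Levi \cite{HS} recently gave an ellipsoid method for
Lipschitz objectives on balls in locally symmetric spaces. Its number of
queries is polynomial in the radius and in the dimension, which is of order
$N^2$ here, and it counts each exponential or logarithm map as one operation.
With suitable penalties it offers another route to a polynomial count of
arithmetic operations, but it gives neither a bit bound nor an interior-point
iteration count. Hirai, Nieuwboer, and Walter \cite{HNW} developed
interior-point methods on manifolds. Their theory needs a barrier for the
domain with control of all mixed third derivatives, and negative curvature
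restricts how good such barriers can be \cite{CNW}. For scaling problems,
their iteration bound and that of box-constrained Newton methods \cite{AGLOW}
contain the product of a radius and $\ln(1/\varepsilon)$.

\subsection{Summary of contributions}
Our main result, Theorem~\ref{thm:main}, computes $E_R^G$ and $R_G$ for every
finite-mode Gaussian state, including pure states, in deterministic polynomial
time. With $\xi=1+\ln(N\Lambda)$ and $P=1+\ln(N\xi/\varepsilon)$, it uses
\begin{equation}\label{eq:count}
 O\!\left(\sqrt N\,P+(\sqrt N+\ln\xi)\,\xi\sqrt P\right)
\end{equation}
Newton steps. Each step solves one linear system in $O(N^2)$ unknowns, and no
semidefinite subproblem occurs. The energy enters only through logarithms,
and at high accuracy the count is $O(\sqrt N\ln(1/\varepsilon))$.

Three ingredients lead to \eqref{eq:count}. First, the optimal reference has
trace at most $12N\Lambda$ (Theorem~\ref{thm:size}), which replaces the
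exponential bound $M$. Second, exact derivative formulas show that the
relative entropy, a barrier for the uncertainty relation, and a squared
distance add up to a function that is self-concordant along geodesics
(Theorem~\ref{thm:sc}). Third, this one-dimensional property, known to suffice
for damped Newton steps \cite{JMJ,HNW}, also suffices for short-step path
following (Theorem~\ref{thm:path}). Moving the center of the squared distance
then reduces the product $\xi P$ to $\xi\sqrt P$. Recentering is the idea of
proximal-point methods \cite{FO}, which Doikov combined with Newton steps in
Euclidean space \cite{Doikov}. A similar square root appears in path-length
bounds for gradient flows \cite{GBR}.

A sharper analysis of the earlier algorithm could not give our result.
Proposition~\ref{prop:slow} exhibits two-mode states with $O(\ln\Lambda)$-bit
descriptions on which it needs $\Omega(\Lambda)$ iterations to reach accuracy
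of order $1/\Lambda$.

Finally, we evaluate the Gaussian-resource converse of \cite{MW}, which is
defined by an infimum over resources of an infimum over references. For
channels that are strictly completely positive, it equals one minimization
over noise matrices (Corollary~\ref{cor:channel}). The latter is a valid
converse on the boundary as well, and our algorithm computes it.

\subsection{Paper organization}
Section~\ref{sec:prelim} formulates one problem that covers states and
channels. Section~\ref{sec:size} bounds its optimizer, and
Section~\ref{sec:barrier} constructs the barrier. Section~\ref{sec:alg} gives
the algorithm and the main theorem. Section~\ref{sec:slow} proves the lower
bound for convex majorization, Section~\ref{sec:channels} treats channels, and
Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:bits} contains the
finite-precision analysis.

\section{Gaussian states, relative entropy, and reference sets}\label{sec:prelim}
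A state specifies the covariances of all quadratures. A teleportation
resource, as we will see, is specified only on certain linear combinations of
them. We therefore allow from the start a commutation matrix that may be
singular.

\subsection{Reference sets for a family of quadratures}
We use the conventions of \cite{MW}. Parties $A$ and $B$ hold $m$ and $n$
modes, $N\coloneqq m+n$, and the symplectic form is
$\Omega=\Omega_A\oplus\Omega_B$. Partial transposition turns it into
$\Omega_\Gamma\coloneqq\Omega_A\oplus(-\Omega_B)$. The vacuum covariance matrix
is $I$. If $V+i\Omega\succeq0$, then $\rho_V$ is the zero-mean Gaussian state
with covariance matrix $V$. The operator and Frobenius norms are
$\norm\cdot$ and $\fro\cdot$.

For real $W\succ0$ and real antisymmetric $H$, the Hermitian matrix
$A=iW^{-1/2}HW^{-1/2}$ is purely imaginary. Its spectrum is thus symmetric
about zero, and
\begin{equation}\label{eq:uncertainty}
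 W+iH\succeq0\iff\norm A\le1\iff W\succeq HW^{-1}H^\top .
\end{equation}
The same equivalences hold with strict inequalities.

Fix a real $d\times2N$ matrix $L$ of full row rank, and put
$J\coloneqq L\Omega L^\top$ and $J_\Gamma\coloneqq L\Omega_\Gamma L^\top$.
The two reference sets consist of real symmetric $d\times d$ matrices:
\begin{align}
 \cP(L)&\coloneqq\{W\succ0:\ W+iJ\succeq0,\ W+iJ_\Gamma\succeq0\},\\
 \cS(L)&\coloneqq\{W\succ0:\ W\succeq LGL^\top\text{ for some }
       G=G_A\oplus G_B\text{ with }G+i\Omega\succeq0\}.
\end{align}
We write $\cC$ for either set and call $G$ a witness. Every $W\in\cC$ obeys
$W+iJ\succeq0$, and $\cC$ is closed under adding positive semidefinite
matrices. For $L=I$ these are the covariance matrices of PPT and separable
Gaussian states \cite{WW}.

\subsection{Relative entropy as an average of classical divergences}
For positive definite Hermitian $d\times d$ matrices, let
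\begin{equation}
 \KL(M_1,M_2)\coloneqq\tfrac12\left[\Tr(M_1M_2^{-1})-\ln\det(M_1M_2^{-1})-d\right].
\end{equation}
This is half the Kullback--Leibler divergence between circular complex Gaussian
vectors with covariances $M_1$ and $M_2$. It is therefore nonnegative, and it
cannot increase when both arguments are mapped by $M\mapsto TMT^\top+M_0$ with
$T$ of full row rank and $M_0\succeq0$. We call this data processing.

The input is a real $V\succ0$ with $C\coloneqq V+iJ\succeq0$. For $W\succ0$
with $W+iJ\succeq0$, define
\begin{equation}\label{eq:DJ}
 f(W)\coloneqq D_J(V\Vert W)\coloneqq\int_0^1\KL(V+itJ,\,W+itJ)\,dt,
 \qquad f^\star\coloneqq\inf_{W\in\cC}f(W).
\end{equation}
The next lemma connects \eqref{eq:DJ} with the integral of \cite{MW}. The
corresponding log-determinant integral for the entropy appears in \cite{RRBLT}.

\begin{lemma}[Resolvent form]\label{lem:resolvent}
With $Q_t\coloneqq(W+itJ)^{-1}$, we have $f(W)=g(W)-g(V)$, where
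\begin{equation}\label{eq:g}
 g(W)\coloneqq\tfrac12\ln\det W+\tfrac12\int_0^1\Tr(CQ_t)\,dt .
\end{equation}
If $L=I$, then $f(W)=(\ln2)D(\rho_V\Vert\rho_W)$, with $D$ in bits. For
every $L$ and $W'\succeq W$,
\begin{equation}\label{eq:noise}
 f(W')\le f(W)+\tfrac12\ln(\det W'/\det W).
\end{equation}
\end{lemma}
\begin{proof}
Integration by parts gives
$\int_0^1\ln\det(W+itJ)\,dt=\ln\det W+\int_0^1(1-t)\Tr(iJQ_t)\,dt$, and both
integrals are finite by \eqref{eq:uncertainty}. Hence
\[
 g(W)=\tfrac12\int_0^1\left\{\Tr[(V+itJ)Q_t]+\ln\det(W+itJ)\right\}dt .
\]
For $W=V$ the trace equals $d$, and subtraction proves the first claim. For
$L=I$, Theorem~3.2 of \cite{MW} states that $(\ln2)D(\rho_V\Vert\rho_W)$
equals $g(W)$ plus a term depending only on $V$, including when it is
infinite. Setting $W=V$ identifies that term. Finally, \eqref{eq:noise}
follows as in \cite[Proposition~3.4]{MW}, because $Q_t$ decreases as $W$
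increases and $C\succeq0$.
\end{proof}

For $L=I$, the value $f^\star/\ln2$ is therefore $E_R^G(\rho_V)$ if
$\cC=\cS$. If $\cC=\cP$, it is $R_G(\rho_V)$ by \cite[Theorem~3.5]{MW}.
Replacing $(L,V)$ by $(L/a,V/a^2)$ does not change $f^\star$, so we assume
throughout that
\begin{equation}\label{eq:normalization}
 \norm L\le1,\qquad \Lambda^{-1}I\preceq V\preceq\Lambda I .
\end{equation}
For states, any $\Lambda\ge\norm V$ will do, by \eqref{eq:uncertainty}.

\section{The size of an optimal reference}\label{sec:size}
An iterative method has to travel from its starting point to the optimizer,
so we first bound that distance. The tool is a deformation that shrinks the
large eigenvalues of a reference and keeps it feasible. For $0<a<1$, let
\begin{equation}
 h_a(w)\coloneqq\frac{w+a}{1+aw}=\frac1a-\frac{a^{-1}-a}{1+aw},\qquad w\ge0 .
\end{equation}

\begin{lemma}[A feasible deformation]\label{lem:mobius}
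If $W\in\cC$, then $h_a(W)\in\cC$. If $G$ is a witness for $W$, then
$h_a(G)$ is a witness for $h_a(W)$.
\end{lemma}
\begin{proof}
The function $h_a$ is positive and operator monotone, and
$h_a(1/w)=1/h_a(w)$. Hansen's inequality \cite{Hansen} states that a
nonnegative operator monotone function on $[0,\infty)$ satisfies
$h(TMT^\top)\succeq Th(M)T^\top$ whenever $M\succeq0$ and $\norm T\le1$. So
if $\norm H\le1$ and $W\succeq HW^{-1}H^\top$, then
\[
 h_a(W)\succeq h_a(HW^{-1}H^\top)\succeq H\,h_a(W)^{-1}H^\top .
\]
By \eqref{eq:uncertainty}, $h_a$ preserves the uncertainty relations for $J$,
$J_\Gamma$, and $\Omega$. In the same way, $W\succeq LGL^\top$ implies
$h_a(W)\succeq Lh_a(G)L^\top$, and $h_a(G)$ is block diagonal.
\end{proof}

\begin{theorem}[Linear energy bound]\label{thm:size}
Let $\overline\cC$ be the closure of $\cC$ within the positive definite
matrices. There is $W_*\in\overline\cC$ with $f(W_*)=f^\star$ and
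\begin{equation}\label{eq:size}
 \Tr W_*\le6d\Lambda,\qquad \Tr W_*^{-1}\le2d\Lambda .
\end{equation}
For $L=I$, this is the unique optimal reference of \cite[Theorem~4.5]{MW},
and $\Tr W_*\le12N\Lambda$.
\end{theorem}
\begin{proof}
We smooth the objective, test its minimizer in three directions, and pass to
a limit. For $0<\eta<1$, let $f_\eta(W)\coloneqq D_{\eta J}(V\Vert W)$, which
is smooth near $\overline\cC$. For $t\le1/2$, the eigenvalues of
$(V+it\eta J)(W+it\eta J)^{-1}$ lie within a factor $3$ of those of
$VW^{-1}$. Hence $f_\eta$ diverges when $W$ leaves every compact set of
positive definite matrices, and it has a minimizer $W=W_\eta$ on
$\overline\cC$.

In this paragraph, $C$, $Q_t$, and $A$ are formed with $\eta J$. For small
$a>0$, the curves $(1+a)W$, $W+aI$, and $h_a(W)$ stay in $\overline\cC$.
Differentiating \eqref{eq:g} along them gives
\begin{equation}\label{eq:firstorder}
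 \int_0^1\Tr(CQ_t\Delta Q_t)\,dt\le\Tr(W^{-1}\Delta)
 \qquad\text{for }\Delta\in\{W,\ I,\ I-W^2\}.
\end{equation}
Since $\int_0^1(I+tA)^{-2}dt=(I+A)^{-1}\succeq I/2$, the choice $\Delta=W$
yields $\Tr(VW^{-1})\le2d$. Thus $\Tr W^{-1}\le2d\Lambda$. The choice
$\Delta=I$ yields
$u\coloneqq\int_0^1\fro{Q_tC^{1/2}}^2dt\le\Tr W^{-1}$. For the last choice,
use $WQ_t=I-it\eta JQ_t$ and $\norm J\le1$:
\[
 \Tr W\le\Tr W^{-1}-u+\int_0^1\fro{WQ_tC^{1/2}}^2dt
 \le\Tr W^{-1}+u+2\Tr V\le6d\Lambda .
\]

Let $W_*$ be a limit point of $W_\eta$ as $\eta\uparrow1$. For $\eta'<\eta$
and every $W'\in\cC$,
\[
 \int_0^{\eta'}\KL(V+itJ,W_\eta+itJ)\,dt
 \le\eta f_\eta(W_\eta)\le\eta f_\eta(W')\le f(W').
\]
Letting $\eta\uparrow1$ and then $\eta'\uparrow1$ gives $f(W_*)\le f^\star$.
Conversely, $W_*+aI$ dominates a member of $\cC$ for each $a>0$, so it lies
in $\cC$. Inequality \eqref{eq:noise} then gives $f^\star\le f(W_*)$. For
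$L=I$, both sets are closed \cite[Proposition~4.2]{MW}.
\end{proof}

\section{A geodesic barrier for the uncertainty relation}\label{sec:barrier}
Newton's method can be controlled when third derivatives are bounded by second
derivatives. Convexity along geodesics does not supply such a bound. We obtain
it from exact formulas in which one matrix governs both the constraints and
the objective.

\subsection{The domain and its geometry}
The variable is $x=W$ for the PPT problem and $x=(W,G_A,G_B)$ for the
separable problem. We regard $x$ as a block-diagonal positive definite matrix
with the affine-invariant metric. Geodesics have the form $Te^{sU}T^\top$,
with $T$ real invertible and $U$ real symmetric, and their speed is $\fro U$.
Primes always denote derivatives along geodesics. We write $\dist$, $\Exp$,
and $\Log$ for the distance and the exponential and logarithm maps.

For a center $c$, let $q_c(x)\coloneqq\frac12\dist(c,x)^2$, whose gradient is
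$-\Log_xc$. Nonpositive curvature gives \cite[Chapter~6]{Bhatia}
\begin{equation}\label{eq:hadamard}
 q_c''\ge\norm{\dot x}_x^2,\qquad
 \norm{\Log_xc-\Log_xc'}_x\le\dist(c,c'),
\end{equation}
where $\norm\cdot_x$ is the Riemannian norm. By \cite[Theorem~1.4]{HNW}, the
squared distance on positive definite matrices is $2$-self-concordant, which
implies
\begin{equation}\label{eq:qsc}
 |q_c'''|\le2(q_c'')^{3/2}.
\end{equation}

Each strict constraint has the form $\bW+iH\succ0$, with $H$ constant, real,
and antisymmetric. For the PPT problem the pairs $(\bW,H)$ are $(W,J)$ and
$(W,J_\Gamma)$. For the separable problem they are
\begin{equation}\label{eq:pairs}
 (W,J),\qquad(G,\Omega),\qquad
 \left(W\oplus G^{-1},\begin{pmatrix}0&L\\-L^\top&0\end{pmatrix}\right).
\end{equation}
By a Schur complement, the last pair expresses $W\succ LGL^\top$. The first
is redundant, but it will control the objective. Each map $x\mapsto\bW$ sends
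geodesics to geodesics without increasing their speed. The sizes of the
matrices $\bW$ sum to at most $8N$.

Let $\cD$ be the open set on which all these constraints hold. It is
geodesically convex by the argument of \cite[Lemma~4.1]{MW}. Indeed, two of
its points satisfy $\bW\succeq\kappa H\bW^{-1}H^\top$ for a common
$\kappa>1$. Monotonicity and the transformer inequality for geometric means
\cite{KA} preserve this along the geodesic, also when $H$ is singular. Define
\begin{equation}\label{eq:barrier}
 \beta\coloneqq\ln\det\bW-\ln\det(\bW+iH),\qquad
 b\coloneqq4\sum_{(\bW,H)}\beta,\qquad \theta\coloneqq16N .
\end{equation}
With $A$ as in \eqref{eq:uncertainty}, $\beta=-\frac12\ln\det(I-A^2)$. Hence
$b\ge0$, and $b$ diverges at the boundary of $\cD$.

\subsection{Derivatives of the barrier and the objective}
Fix a pair and a geodesic $\bW(s)=Te^{sU}T^\top$ with $\bW(0)+iH\succ0$. Set
\begin{equation}\label{eq:SZE}
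 A\coloneqq iT^{-1}HT^{-\top},\quad S\coloneqq(I-A)(I+A)^{-1},\quad
 Z\coloneqq S^{1/2}US^{1/2},\quad E\coloneqq\tfrac12(Z-\overline Z).
\end{equation}
Here $\norm A<1$ and $S\succ0$. Complex conjugation fixes $U$ and reverses
$A$, so $\overline S=S^{-1}$ and $\overline Z=S^{-1/2}US^{-1/2}$. This symmetry
is the source of the cancellations below.

\begin{lemma}[Derivatives of the barrier]\label{lem:beta}
At $s=0$,
\begin{equation}\label{eq:beta}
 \beta'=\tfrac12\Tr(AE),\quad \beta''=\tfrac12\fro E^2,\quad
 \fro Z^2=4\beta''+\fro U^2,\quad |\beta'''|\le2\fro Z\,\beta''.
\end{equation}
\end{lemma}
\begin{proof}
We have $\beta(s)=s\Tr U-\ln\det(e^{sU}+A)$. With $Q=(I+A)^{-1}=(I+S)/2$,
differentiation gives
\begin{align*}
 \beta'&=\Tr U-\Tr(QU)=\tfrac12\Tr[(I-S)U],\\
 \beta''&=\Tr[(QU)^2]-\Tr(QU^2)=\tfrac14\left\{\Tr[(SU)^2]-\Tr U^2\right\},\\
 \beta'''&=-2\Tr[(QU)^3]+3\Tr(QUQU^2)-\Tr(QU^3)
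          =-\tfrac14\left\{\Tr[(SU)^3]-\Tr(SU^3)\right\}.
\end{align*}
Conjugation gives $\Tr(SU)=\Tr(S^{-1}U)$. It follows that
$\Tr[(I-S)U]=-2\Tr[A^2(I-A^2)^{-1}U]$. This equals
$\Tr(AE)=\frac12\Tr[A(S-S^{-1})U]$, since $S-S^{-1}=-4A(I-A^2)^{-1}$.

Next, $\Tr[(SU)^2]=\Tr Z^2=\Tr\overline Z{}^2$ and
$\Tr U^2=\Tr(Z\overline Z)$. These prove the second and third identities.

Finally, $\Tr(SU^3)=\Tr(Z\overline ZZ)$, so $\beta'''=-\frac12\Tr(Z^2E)$.
Write $Z=Z_0+E$, where $Z_0=(Z+\overline Z)/2$ is real symmetric. Because
$E^\top=-E$, both $\Tr(Z_0^2E)$ and $\Tr E^3$ vanish. Thus
$\beta'''=-\Tr(Z_0E^2)$, and
$|\beta'''|\le\norm{Z_0}\,\fro E^2\le2\fro Z\,\beta''$.
\end{proof}

The next lemma shows that the same matrix $Z$ controls the objective. Its
first assertion is the geodesic convexity proved in \cite[Theorem~4.3]{MW}
for $J=\Omega$.

\begin{lemma}[Derivatives of the objective]\label{lem:f}
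Let $Z$ belong to the pair $(W,J)$. Then $f''\ge0$ and
$|f'''|\le2\fro Z\,f''$.
\end{lemma}
\begin{proof}
The determinant term in \eqref{eq:g} is affine in $s$. The other term is
$\frac12\int_0^1\Tr[\widehat CR_t(s)]\,dt$, where
$\widehat C=T^{-1}CT^{-\top}\succeq0$ and $R_t(s)=(e^{sU}+tA)^{-1}$. Define
$S_t$ and $Z_t$ by \eqref{eq:SZE} with $tA$ in place of $A$. At $s=0$ we have
$R_t=(I+S_t)/2$. With $M_t\coloneqq S_t^{1/2}UR_t$,
\begin{align*}
 R_t''&=R_tU(2R_t-I)UR_t=M_t^\dagger M_t,\\
 R_t'''&=R_tU(-6R_tUR_t+3R_tU+3UR_t-U)UR_t\\
 &=\tfrac12R_tU(U-3S_tUS_t)UR_t
  =\tfrac12M_t^\dagger(\overline Z_t-3Z_t)M_t .
\end{align*}
Hence $R_t''\succeq0$ and $\pm R_t'''\preceq2\fro{Z_t}R_t''$.

It remains to show that $\fro{Z_t}\le\fro Z$ for $0\le t\le1$. Work in an
orthonormal eigenbasis of $A$, with eigenvalues $a_j$, and set
$\varphi_j=\artanh(ta_j)$. The eigenvalues of $S_t$ are $e^{-2\varphi_j}$.
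Averaging the equal numbers $\fro{Z_t}^2$ and $\fro{\overline Z_t}^2$ gives
\[
 \fro{Z_t}^2=\sum_{j,k}|U_{jk}|^2\cosh(2\varphi_j+2\varphi_k),\qquad
 |\varphi_j+\varphi_k|=\artanh\frac{t|a_j+a_k|}{1+t^2a_ja_k}.
\]
The last expression is nondecreasing on $[0,1]$ because $|a_ja_k|<1$. Taking
traces against $\widehat C$ and integrating completes the proof.
\end{proof}

\begin{theorem}[Self-concordance along geodesics]\label{thm:sc}
For every $\tau>0$ and every center $c$, the function
$F\coloneqq\tau f+b+q_c$ satisfies, along every geodesic in $\cD$,
\begin{equation}\label{eq:sc}
 F''\ge\norm{\dot x}_x^2,\qquad |F'''|\le2(F'')^{3/2}.
\end{equation}
Moreover, with the maximum taken over the constraint pairs,
\begin{equation}\label{eq:parameter}
 (b')^2\le\theta\,\bigl(\max\norm A\bigr)^2\,b''\le\theta\,b''.
\end{equation}
\end{theorem}
\begin{proof}
The first inequality follows from \eqref{eq:hadamard} and the convexity of $f$
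and $b$. For each pair, \eqref{eq:beta} gives
$\fro Z^2\le b''+q_c''\le F''$. The two lemmas and \eqref{eq:qsc} therefore
yield $|F'''|\le2\sqrt{F''}\,(\tau f''+b''+q_c'')$. Lastly,
$|\beta'|\le\fro A\sqrt{\beta''/2}$, so the Cauchy--Schwarz inequality gives
$(b')^2\le2\sum\fro A^2\,b''$.
\end{proof}

\section{A path-following algorithm with a moving center}\label{sec:alg}
We now minimize $F$ repeatedly while increasing $\tau$. The usual proof of
quadratic convergence compares gradients at two different points, which
\eqref{eq:sc} does not allow. We compare function values instead. The
resulting convergence is slower, but it is fast enough for short steps.

\subsection{Newton steps}
The function $F$ is nonnegative, diverges at the boundary of $\cD$ and at
infinity, and is strictly geodesically convex. It thus has a unique minimizer
$z$. Define the gap $\delta(x)\coloneqq F(x)-F(z)$ and the decrement
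$\lambda(x)\coloneqq\sup|F'|/\sqrt{F''}$, where the supremum runs over
nonconstant geodesics through $x$. Let $\omega(u)\coloneqq u-\ln(1+u)$ and
$\omega_*(u)\coloneqq-u-\ln(1-u)$.

On a geodesic, write $\sigma=\sqrt{F''(0)}$. The one-dimensional theory of
self-concordant functions \cite[Section~4.1]{Nesterov} gives
\begin{equation}\label{eq:oned}
 \omega(\sigma s)\le F(s)-F(0)-sF'(0)\le\omega_*(\sigma s).
\end{equation}
The lower bound holds for all $s\ge0$ in the domain. The upper bound holds for
$0\le s<1/\sigma$, and all such $s$ lie in the domain. For the geodesic that
runs from $x$ to $x'\in\cD$ in unit time, we obtain
\begin{equation}\label{eq:lower}
 F(x')-F(x)\ge-\lambda(x)\sigma+\omega(\sigma),\qquad \sigma\ge\dist(x,x').
\end{equation}
By the upper bound, the damped Newton update
$\Exp_x[-(1+\lambda)^{-1}(\operatorname{Hess}F)^{-1}\operatorname{grad}F]$
lies in $\cD$ and lowers $F$ by at least $\omega(\lambda)$. Combining this
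with \eqref{eq:lower} and \eqref{eq:sc} gives
\begin{equation}\label{eq:gap}
 \omega(\lambda)\le\delta,\qquad
 \delta\le\omega_*(\lambda)\quad(\lambda<1),\qquad
 \dist(x,z)^2\le2\delta .
\end{equation}

Let $r\ge1$ be a radius, chosen below. To allow for rounding, a \emph{Newton
step} will mean any move to a point $x^+\in\cD$ with
$F(x^+)\le F(x)-\omega(\lambda(x))+10^{-3}r^{-2}$.

\begin{lemma}[Recovery of centrality]\label{lem:step}
If $\lambda(x)\le1/4$, then $\lambda(x^+)\le1/6$ and
$\delta(x^+)\le\delta(x)/2+10^{-3}r^{-2}$.
\end{lemma}
\begin{proof}
The function $\omega_*-\omega$ is increasing, so \eqref{eq:gap} gives
\[
 \omega(\lambda(x^+))\le\delta(x^+)\le\ln\tfrac53-\tfrac12+10^{-3}
 <0.012<\omega(\tfrac16).
\]
For $\lambda\le1/4$ we also have $\omega(\lambda)\ge5\lambda^2/12$ and
$\omega_*(\lambda)\le2\lambda^2/3$. Hence
$\omega(\lambda(x))\ge\delta(x)/2$, which proves the second claim.
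\end{proof}

\subsection{The algorithm and its iteration count}
The parameter $\tau$ can grow quickly only while $x$ is near the center $c$.
The algorithm therefore brings $c$ to $x$ whenever their distance exceeds a
threshold $\ell$. Start from $x=c=x_0$ and $\tau=\tau_0$. While
$\tau<r^2/\varepsilon$, perform one of the following rounds.
\begin{enumerate}
\item[(I)] If $\dist(x,c)\le\ell$, multiply $\tau$ by $1+1/(20\ell)$ and take
one Newton step.
\item[(II)] Otherwise, take $\lceil2\log_2r\rceil$ Newton steps and call the
result $\bar c$. Move $c$ to $\bar c$ along the geodesic in
$O(\dist(c,\bar c))$ increments of length at most $1/30$. Take one Newton step
after each increment.
\end{enumerate}
The proof allows an error of $1/2$ in the distance test. It also allows the
intermediate centers to lie within distance $1$ of the geodesic.

\begin{theorem}[Path following]\label{thm:path}
Let $0<\varepsilon,\tau_0\le1$, $r\ge10\sqrt\theta$, and $\ell\ge6\sqrt\theta$.
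Suppose that initially $\lambda(x_0)\le1/6$, and that some $y\in\cD$ satisfies
$\dist(x_0,y)\le r$ and $f(y)\le f^\star+\varepsilon/r^2$. Then the algorithm
stops at a point with $f(x)\le f^\star+2\varepsilon$, after
\begin{equation}\label{eq:pathcount}
 O\!\left(\ell\ln\frac{r^2}{\varepsilon\tau_0}+\frac{r^2}\ell
          +\frac{r^2}{\ell^2}\ln r\right)
\end{equation}
Newton steps. The algorithm does not use $y$.
\end{theorem}
\begin{proof}
We show that the iterates stay central, that every round of type (II) moves
the center toward $y$, and that the last iterate is accurate.

\emph{Centrality.} By Lemma~\ref{lem:step}, it suffices to show that each
change of $\tau$ or $c$ raises the decrement from at most $1/6$ to at most
$1/4$. In round (I), put $\gamma=1/(20\ell)$. The new function is
$(1+\gamma)F-\gamma(b+q_c)$, and its Hessian is at least that of $F$. By
\eqref{eq:parameter} and \eqref{eq:hadamard}, its decrement is at most
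\[
 \tfrac16(1+\gamma)+\gamma\left(\sqrt\theta+\ell+\tfrac12\right)<\tfrac14 .
\]
When $c$ moves to $c'$, the change $q_{c'}-q_c$ is $\frac1{30}$-Lipschitz by
\eqref{eq:hadamard}. Thus \eqref{eq:lower}, with the old $\sigma$, holds for
the new function with $\frac16+\frac1{30}=\frac15$ in place of $\lambda(x)$.
The new gap is at most $\omega_*(1/5)<0.024<\omega(1/4)$, and
\eqref{eq:gap} bounds the new decrement by $1/4$.

\emph{Progress of the center.} On any geodesic in $\cD$ parametrized by
$[0,1]$, we have $b'(0)\le\theta$. Indeed, if $b'(0)>0$, then $1/b'$ stays
positive and has derivative at most $-1/\theta$ by \eqref{eq:parameter}. Along
the geodesic from $z$ to $y$, we have $F'(0)=0$. Convexity of $f$ and
\eqref{eq:hadamard} then give
\begin{equation}\label{eq:key}
 2\tau[f(z)-f(y)]+\dist(c,z)^2+\dist(z,y)^2\le\dist(c,y)^2+2\theta .
\end{equation}
The first term is at least $-4$, since $\tau\le2r^2/\varepsilon$ throughout.

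Suppose that a round of type (II) begins with $\dist(c,y)\le r$, as the first
one does. By \eqref{eq:key}, both $\dist(c,z)$ and $\dist(z,y)$ are at most
$1.03r$. At the start, $\delta(x)\le\omega_*(1/6)<0.016$, so
$\dist(x,z)<0.18$. The preliminary Newton steps reduce the gap to at most
$0.018r^{-2}$, so $\dist(\bar c,z)\le1/r$. Replacing $z$ by $\bar c$ in the
two squared distances costs less than $5$. With
$D\coloneqq\dist(c,\bar c)$, we obtain
\[
 D^2+\dist(\bar c,y)^2\le\dist(c,y)^2+11\theta .
\]
Also $D\ge\ell-1\ge5\ell/6\ge5\sqrt\theta$. Therefore
\begin{equation}\label{eq:fejer}
 \dist(\bar c,y)^2\le\dist(c,y)^2-D^2/2 .
\end{equation}
By induction, $\dist(c,y)\le r$ at the start of every round, and
$\sum D^2\le2r^2$. There are thus at most $3r^2/\ell^2$ rounds of type (II),
and $\sum D\le3r^2/\ell$. They account for the last two terms of
\eqref{eq:pathcount}. The rounds of type (I) account for the first.

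\emph{Accuracy.} Consider the geodesic from the final $x$ to $z$. Inequality
\eqref{eq:lower} gives $\omega(\sigma)\le\sigma/6$, which forces
$\sigma\le1$. Consequently,
\[
 -1\le F'(0)\le\tau[f(z)-f(x)]+\theta+q_c(z).
\]
Adding half of \eqref{eq:key} gives
$\tau[f(x)-f(y)]\le1+2\theta+r^2/2\le r^2$. Since $\tau\ge r^2/\varepsilon$,
the claim follows.
\end{proof}

\subsection{Initialization and total cost}
It remains to supply $x_0$, $\tau_0$, and $r$. Set
\begin{equation}\label{eq:start}
 W_0\coloneqq(12\theta)^4\Lambda I,\qquad G_0\coloneqq(12\theta)^2I,\qquad
 \tau_0\coloneqq1/(24N).
\end{equation}
At this point every pair has $\norm A\le1/(12\theta)$, so
$|b'|\le\sqrt{b''}/12$ by \eqref{eq:parameter}. In the notation of
Lemma~\ref{lem:f}, we have $\norm{R_t}\le2$ and
$\Tr\widehat C\le d/(12\theta)^4$. Hence
\[
 |f'|=\tfrac12\Bigl|\Tr U-\int_0^1\Tr(\widehat CR_tUR_t)\,dt\Bigr|\le2N\fro U .
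\]
Since $q_{x_0}'=0$ at $x_0$, we conclude that $\lambda(x_0)\le1/6$.

\begin{lemma}[An interior comparison point]\label{lem:y}
For $0<\varepsilon'\le1$, there is $y\in\cD$ with
$f(y)\le f^\star+\varepsilon'$, $b(y)\le\theta\ln(1+2d/\varepsilon')$, and
$\dist(x_0,y)=O(\sqrt N\ln(N\Lambda/\varepsilon'))$. If $L=I$ or $\cC=\cP$,
the distance is $O(\sqrt N\ln(N\Lambda))$.
\end{lemma}
\begin{proof}
If $L=I$ or $\cC=\cP$, take $W=W_*$, which lies in $\cC$. A witness, when one
is needed, satisfies $G\preceq W_*\preceq6d\Lambda I$. It also satisfies
$\norm{G^{-1}}\le6d\Lambda$ by \eqref{eq:uncertainty}.

In the remaining case, put $a=\varepsilon'/(4d\Lambda)$ and let $G'$ be a
witness for $W_*+aI$. Take $W=W_*+2aI$ and $G=h_a(G')$. Then
$aI\preceq G\preceq a^{-1}I$. Since $h_a(w)\le w+a$, the matrix $G$ is a
witness for $W$. By \eqref{eq:noise} and \eqref{eq:size},
$f(W)\le f^\star+a\Tr W_*^{-1}\le f^\star+\varepsilon'/2$.

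In all cases, let $y=(\kappa^2W,\kappa G)$ with $\kappa=1+\varepsilon'/(2d)$,
omitting $G$ for the PPT problem. By \eqref{eq:noise}, this raises $f$ by at
most $d\ln\kappa\le\varepsilon'/2$. Every pair now has
$\norm A^2\le1/\kappa$, which gives the bound on $b(y)$. The distance bounds
follow from the eigenvalue bounds, since $y$ has size at most $4N$.
\end{proof}

\begin{theorem}[Polynomial-time computation]\label{thm:main}
Let $V$ and $L$ be rational and satisfy \eqref{eq:normalization}, let
$\varepsilon=2^{-p}$ with $p\ge0$ an integer, and let $\cC$ be either
reference set. Put $\xi\coloneqq1+\ln(N\Lambda)$ if $L=I$ or $\cC=\cP$, and
$\xi\coloneqq1+\ln(N\Lambda/\varepsilon)$ otherwise. Put
$P\coloneqq1+\ln(N\xi/\varepsilon)$. A deterministic algorithm returns a
rational $\widehat W\in\cC$ and a rational number $\widehat E$ with
\begin{equation}
 \frac{f^\star}{\ln2}\le\frac{f(\widehat W)}{\ln2}\le\widehat E
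 \le\frac{f^\star}{\ln2}+\varepsilon .
\end{equation}
It takes $O(\sqrt N\,P+(\sqrt N+\ln\xi)\,\xi\sqrt P)$ Newton steps. Its number
of bit operations is polynomial in $p$ and the encoding length of
$(V,L,\Lambda)$. In particular, $E_R^G(\rho_V)$ and $R_G(\rho_V)$ are
computable to $p$ bits in time polynomial in $p$ and the encoding length of
$V$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:path} with $\varepsilon/8$ in place of $\varepsilon$,
and with an integer $r$ within a factor $2$ of $c_1\sqrt N\,\xi$. Since
$\ln r=O(\xi+\ln c_1)$, Lemma~\ref{lem:y} with
$\varepsilon'=\varepsilon/(8r^2)$ supplies $y$ once the absolute constant
$c_1$ is large enough. Choose an integer $\ell$ between
$6\sqrt\theta+r/\sqrt P$ and twice that number.

The first two terms of \eqref{eq:pathcount} are $O(\sqrt N\,P+r\sqrt P)$. For
the third, use $r/\ell\le\sqrt P$, $r/\ell=O(\xi)$, and
$\ln r=O(\sqrt N+\ln\xi)$. This proves the step count. The final error is at
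most $\varepsilon/(4\ln2)<\varepsilon/2$ bits, and we obtain $\widehat E$ by
evaluating $f(\widehat W)/\ln2$ from above to within $\varepsilon/2$.

Appendix~\ref{app:bits} shows that each step, and the final evaluation, takes
polynomially many bit operations. A suitable $\Lambda$ of polynomial length is
obtained from the absolute row sums of $V$ and $V^{-1}$.
\end{proof}

The proofs never use that $G$ has exactly two blocks. The theorem therefore
also covers fully separable Gaussian references for any number of parties.

\section{Convex majorization needs exponentially many iterations}\label{sec:slow}
For a strongly squeezed state, the objective can be almost flat along a curve
in the boundary of the reference set. A majorizing function with curvature of
order one advances very slowly along such a curve. We make this precise for the
algorithm of \cite[Section~6.2]{MW}.

Let $L=I$ and $\Phi(W)\coloneqq g(W)-\frac12\ln\det W$. That algorithm starts
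at $W_0=2(V_A\oplus V_B)$. It takes $W_{k+1}$ to be the unique minimizer of the
convex function $\Phi(W)+\frac12\Tr(W_k^{-1}W)$ over those $W\in\cC$ with
$W+i\kappa\Omega\succeq0$ and $W\preceq MI$. Here $1<\kappa\le2$, and the
prescribed $M$ exceeds $4\norm V$. For two modes, $\cS=\cP$ \cite{WW}.

\begin{proposition}[Slow majorization]\label{prop:slow}
For an integer $\Lambda$, let $V=\diag(\Lambda,1/\Lambda,2/\Lambda,\Lambda)$ in
the coordinates $(q_+,p_+,q_-,p_-)$, where $q_\pm=(q_A\pm q_B)/\sqrt2$ and
$p_\pm=(p_A\pm p_B)/\sqrt2$. There is $c_0>0$ such that, for all large
$\Lambda$, the exact iterates satisfy
\begin{equation}
 f(W_k)-f^\star\ge\frac1{30\Lambda}\qquad(0\le k\le c_0\Lambda).
\end{equation}
\end{proposition}
\begin{proof}
Exchange of the parties and reversal of both momenta preserve $V$, $W_0$,
$\Phi$, and the feasible set. By uniqueness, all iterates are diagonal in these
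coordinates. Write $W=\diag(\Lambda x,y,z,\Lambda w)$ and $\gamma=1/\Lambda$.
Suppose that $x,w\in[1/3,3]$ and that $y,z$ lie in a fixed compact subset of
$(0,\infty)$. For large $\Lambda$, the only constraint that can then be active
is the PPT condition $yz\ge1$. Inverting the two $2\times2$ blocks gives
\[
 \Phi=\frac12\int_0^1\left[\frac{y+\gamma(x-2t)}{xy-\gamma t^2}
      +\frac{z+\gamma(2w-2t)}{wz-\gamma t^2}\right]dt
 =\frac1{2x}+\frac1{2w}+\gamma\Psi_\gamma(x,y,z,w).
\]
Here $\Psi$ is smooth in all five variables near $\gamma=0$, and
$\Psi_0(1,y,z,1)=1/(6y)+2/(3z)$. Each subproblem is convex, so any solution
of its Karush--Kuhn--Tucker (KKT) equations is its minimizer.

For the first step,
$W_0=\diag(\Lambda+2\gamma,\Lambda+\gamma,\Lambda+2\gamma,\Lambda+\gamma)$.
Divide the KKT equations for $y$ and $z$, and the multiplier, by $\gamma$. At
$\gamma=0$, the equations say that $x=w=1$ and that $(y,z)$ minimizes
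\[
 \frac{y+z}2+\frac1{6y}+\frac2{3z}\qquad\text{subject to }yz\ge1 .
\]
The solution is $y=2/\sqrt7$ and $z=1/y$, with multiplier $5y/24>0$. The
Hessian of the Lagrangian is positive along the constraint, and the Jacobian
of the system is block triangular and invertible. The implicit function
theorem gives $x_1,w_1=1+O(\gamma)$, $y_1=2/\sqrt7+O(\gamma)$, and $z_1=1/y_1$.

For a later step, suppose that $x_k,w_k\in[1/2,2]$, $y_k\in[0.7,0.8]$, and
$z_k=1/y_k$. At $\gamma=0$, the subproblem minimizes
\[
 \frac12\left(\frac x{x_k}+\frac1x+\frac w{w_k}+\frac1w
              +\frac y{y_k}+\frac z{z_k}\right)\qquad\text{subject to }yz\ge1 .
\]
Its solution is $(x,y,z,w)=(\sqrt{x_k},y_k,z_k,\sqrt{w_k})$, with multiplier
$1/2$ and an invertible Jacobian. By compactness, the implicit function theorem
applies uniformly. The next iterate is within $O(\gamma)$ of this point and has
$y_{k+1}z_{k+1}=1$. Since $|\sqrt x-1|\le0.6|x-1|$ for $x\ge1/2$, induction
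gives $x_k,w_k=1+O(\gamma)$ and $|y_k-2/\sqrt7|=O(k\gamma)$. For small $c_0$,
the induction continues for all $1\le k\le c_0\Lambda$.

Now replace $(y_k,z_k)$ by $(1/2,2)$. The result is feasible and has the same
determinant. Hence
\[
 f(W_k)-f^\star\ge\gamma\left[\frac1{6y_k}+\frac{2y_k}3-\frac23+O(\gamma)\right]
 \ge\gamma\,[0.038+O(\gamma)].
\]
The case $k=0$ follows because majorization never increases $f$.
\end{proof}

These inputs have rational entries of $O(\ln\Lambda)$ bits in the original
coordinates, and the requested accuracy has $O(\ln\Lambda)$ bits.
Theorem~\ref{thm:main} solves the same instances in
$O((\ln\Lambda)^{3/2}\ln\ln\Lambda)$ Newton steps.

\section{Optimal Gaussian simulation of multimode channels}\label{sec:channels}
We now explain the role of a general matrix $L$. The value $f^\star$ is the
least Gaussian entanglement compatible with given covariances of the
quadratures selected by $L$. Teleportation simulation imposes a constraint of
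exactly this form.

\subsection{Entanglement from partial covariance data}
Write $f^\star_{\mathrm{sep}}(V,L)$ and $f^\star_{\mathrm{PPT}}(V,L)$ for the
two values of \eqref{eq:DJ}.

\begin{theorem}[Least compatible entanglement]\label{thm:marginal}
Every quantum covariance matrix $\Sigma$ with $L\Sigma L^\top=V$ satisfies
\begin{equation}\label{eq:marginal}
 E_R^G(\rho_\Sigma)\ge\frac{f^\star_{\mathrm{sep}}(V,L)}{\ln2},\qquad
 R_G(\rho_\Sigma)\ge\frac{f^\star_{\mathrm{PPT}}(V,L)}{\ln2}.
\end{equation}
If $V+iJ\succ0$, the infimum of each left side over $\Sigma$ equals the right
side.
\end{theorem}
\begin{proof}
If $W\in\cC(I)$, then $LWL^\top\in\cC(L)$. Data processing under the integral
in \eqref{eq:DJ} gives $D_\Omega(\Sigma\Vert W)\ge D_J(V\Vert LWL^\top)$, which
proves \eqref{eq:marginal}.

For the converse, we fill the unspecified quadratures with strong noise. Take
$W\in\cC(L)$. By \eqref{eq:noise}, adding a small multiple of $I$ costs
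arbitrarily little, so we may assume that the inequalities for $W$ are strict.
Complete the rows of $L$ to an invertible matrix $T$, and set
\[
 \Sigma_u\coloneqq T^{-1}(V\oplus uI)T^{-\top},\qquad
 W_u\coloneqq T^{-1}(W\oplus uI)T^{-\top}.
\]
The matrix $\Sigma_u$ is the resource used in \cite[Proposition~8.8]{MW}, and
$L\Sigma_uL^\top=V$. After congruence by $T$, each inequality required of
$\Sigma_u$ or $W_u$ has a fixed positive definite upper-left block. These
blocks are $V+iJ$, $W+iJ$, and either $W+iJ_\Gamma$ or $W-LGL^\top$. The
off-diagonal blocks are fixed, and the lower-right block grows like $uI$. For
large $u$, Schur complements show that $\Sigma_u+i\Omega\succ0$ and
$W_u\in\cC(I)$.

The divergence is invariant under congruence by
$T_u\coloneqq(I\oplus u^{-1/2}I)T$. Thus
\[
 D_\Omega(\Sigma_u\Vert W_u)=D_{J_u}(V\oplus I\Vert W\oplus I),\qquad
 J_u\coloneqq T_u\Omega T_u^\top\longrightarrow J\oplus0 .
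\]
Because $V+iJ$ and $W+iJ$ are positive definite, the integrand converges
uniformly on $[0,1]$. The limit of the integral is $D_J(V\Vert W)$.
\end{proof}

\subsection{The resulting capacity bound}
A Gaussian channel $\mathcal N=(X,Y)$ from $m$ to $n$ modes maps a covariance
matrix $V$ to $XVX^\top+Y$. Let $Z_m\coloneqq\bigoplus_{j=1}^m\diag(1,-1)$ and
$L_X\coloneqq(-XZ_m\ \ I_{2n})$. For $L=L_X$,
\begin{equation}
 J=\Omega_B-X\Omega_AX^\top,\qquad J_\Gamma=-\Omega_B-X\Omega_AX^\top,
\end{equation}
and complete positivity is the condition $Y+iJ\succeq0$. The set $\cS(L_X)$
consists of the matrices $W\succeq XG_AX^\top+G_B$, with $G_A$ and $G_B$
quantum covariance matrices. These are noise matrices of Gaussian
measure-and-prepare channels with gain $X$.

We use two facts from \cite[Section~8]{MW}. Teleportation with a resource
$\rho_\Sigma$ simulates $\mathcal N$ exactly if $L_X\Sigma L_X^\top=Y$. Let
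$U_G^R$ and $U_G^E$ be the infima of $R_G$ and $E_R^G$ over these resources.
Suppose that an adaptive protocol with $k$ channel uses passes the test for a
target of dimension $K$ with probability $\pi$. The proof of their
Theorem~8.9 shows that
\begin{equation}\label{eq:test}
 \pi\log_2K-h_2(\pi)\le kU ,
\end{equation}
where $h_2$ is the binary entropy. Here $U=U_G^R$ for a maximally entangled
target, and $U=U_G^E$ for a private state. Let $Q_2(\mathcal N,E)$ and
$K_2(\mathcal N,E)$ be the two-way assisted quantum and secret-key capacities
at input energy $E$.

\begin{corollary}[Optimal Gaussian-resource converse]\label{cor:channel}
For every Gaussian channel with $Y\succ0$ and every energy $E$,
\begin{equation}\label{eq:capacity}
 Q_2(\mathcal N,E)\le\frac{f^\star_{\mathrm{PPT}}(Y,L_X)}{\ln2}\le U_G^R,\qquad
 K_2(\mathcal N,E)\le\frac{f^\star_{\mathrm{sep}}(Y,L_X)}{\ln2}\le U_G^E .
\end{equation}
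If $Y+iJ\succ0$, the second inequality in each chain is an equality. For
rational $X$ and $Y$, both middle terms are computable to $p$ bits in time
polynomial in $p$ and the encoding length.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:marginal} gives the comparisons with $U_G^R$ and $U_G^E$.
Theorem~\ref{thm:main} gives the running time, after rescaling $L_X$.

For the capacity bounds, let $\mathcal N_a=(X,Y+aI)$ with $a>0$. Data
processing gives $D_J(Y+aI\Vert W+aI)\le D_J(Y\Vert W)$, and therefore
$f^\star(Y+aI,L_X)\le f^\star(Y,L_X)$. Since $Y+aI+iJ\succ0$,
Theorem~\ref{thm:marginal} shows that \eqref{eq:test} holds for
$\mathcal N_a$ with $U=f^\star(Y,L_X)/\ln2$.

Fix a protocol for $\mathcal N$ and run it with $\mathcal N_a$. This channel is
$\mathcal N$ followed by a random displacement whose variance vanishes with
$a$. Displacements are strongly continuous, so the output converges in trace
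norm on each fixed input, including its memory systems. Telescoping over the
$k$ uses shows that the acceptance probability converges as $a\downarrow0$.
The same inequality thus holds for $\mathcal N$. Divide by $k$ and let the
error vanish.
\end{proof}

As an example, thermal loss has $X=\sqrt\eta\,I_2$ and
$Y=(1-\eta)(2\bar n+1)I_2$. The matrix $W=(1+\eta)I_2$ lies in $\cS(L_X)$.
After rescaling by $1-\eta$, the value $f(W)$ is the relative entropy between
thermal states with mean photon numbers $\bar n$ and $\eta/(1-\eta)$. In bits,
it is $-\log_2[(1-\eta)\eta^{\bar n}]$ minus the entropy of the first state.
This is the bound of Pirandola, Laurenza, Ottaviani, and Banchi \cite{PLOB}.
Laurenza et al.\ \cite{Laurenza} showed that finite resources approach such
bounds for single-mode phase-insensitive channels.
Corollary~\ref{cor:channel} extends this to arbitrary mode numbers and to
correlated or phase-sensitive noise.

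The bound \eqref{eq:capacity} does not depend on $E$. At low energy, the sector
bounds of \cite{MW} can be smaller. So can bounds obtained from the recent
reduction of two-way capacities to state distillation \cite{PBBS}.

\section{Conclusion}\label{sec:conclusion}
\subsection{Summary}
Gaussian REE and Gaussian Rains entanglement are computable in deterministic
polynomial time, with the iteration count \eqref{eq:count}. The reality of
covariance matrices yields the identities \eqref{eq:beta}, and these make the
uncertainty relation a usable barrier along geodesics. The energy bound
\eqref{eq:size} keeps the distance to the optimizer logarithmic in the
squeezing. Convex majorization, in contrast, can need a number of iterations
proportional to the energy. The same algorithm evaluates the best
Gaussian-resource converse for strictly completely positive channels, and a
converse at least as strong for boundary channels with $Y\succ0$.

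\subsection{Future directions}
We do not know whether $\xi\sqrt P$ in \eqref{eq:count} can be replaced by
$\xi$. Our constants are chosen for ease of proof, and we have not implemented
the method. A long-step version is a natural next goal. The optimization over
noisy cores in \cite{MW} is not addressed here. Our results also concern only
Gaussian references, and the unrestricted measures can be strictly smaller
\cite[Theorem~7.4]{MW}.

\appendix
\section{Finite-precision implementation}\label{app:bits}
This appendix completes the proof of Theorem~\ref{thm:main}. ``Polynomial''
means polynomial in $p$ and the input length, and $\varepsilon$ is the
parameter passed to Theorem~\ref{thm:path}. We show that the iterates are well
conditioned, that $F$ can be evaluated efficiently, and that rounding
preserves a Newton step.

\subsection{Conditioning of the iterates}
Every center satisfies $\dist(c,y)\le r+1$, by \eqref{eq:fejer} and the
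geodesic convexity of balls. Inequality \eqref{eq:key} then gives
$\dist(z,y)\le1.2r$. Every iterate has gap at most $1/2$, and so does its
exact Newton update. Any such point $x$ satisfies
\[
 \dist(x,x_0)\le3r,\qquad
 b(x)\le F(y)+1-\tau f^\star\le3+b(y)+\tfrac12(r+1)^2 .
\]
Both right sides are polynomially bounded by Lemma~\ref{lem:y}. Each
constraint pair also satisfies $1-\norm A^2\ge e^{-b(x)}$.

We can thus fix in advance a polynomially bounded integer $u$ such that $x$,
$c$, and all $\bW+itH$ with $0\le t\le1$ have eigenvalues in $[2^{-u},2^u]$.
Enlarge $u$ so that $N,\Lambda,\tau,r\le2^u$. The eigenvalue bounds persist,
with $u+1$ in place of $u$, when the entries of $x$ change by at most
$2^{-c_2u}$, for an absolute constant $c_2$.

On this neighborhood, $F$ and its first three derivatives in the matrix
entries are bounded by $2^{O(u)}$. For $f$ and $b$, this follows by
differentiating inverses. For $q_c$, use
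\begin{equation}\label{eq:log}
 q_c(x)=\tfrac12\Tr\left[\ln(c^{-1}x)^2\right],\qquad
 \ln(c^{-1}x)=\int_0^1[(1-t)c+tx]^{-1}(x-c)\,dt .
\end{equation}

\subsection{Evaluation}
The integrals in \eqref{eq:g} and \eqref{eq:log} involve the inverse of
$M_t=(1-t)M_0+tM_1$, where $M_0\succ0$ and $M_1\succeq0$ have rational real
and imaginary parts. We use graded intervals, as in
\cite[Appendix~A.3]{MW}. Take the intervals $[2^{-j-1},2^{-j}]$ for
$1\le j\le j_0$, together with their mirror images about $1/2$. On an interval
with midpoint $t_0$, we have $|t-t_0|\le\frac13\min\{t_0,1-t_0\}$. Hence
\[
 \pm(M_t-M_{t_0})\preceq\tfrac13M_{t_0}.
\]
The Neumann series for $M_t^{-1}$ about $t_0$ thus converges with ratio $1/3$.
Its terms are polynomials in $t$ and can be integrated exactly.

The two omitted end intervals contribute at most $2^{O(u)-j_0}$. This also
holds for $g(V)$ when $V+iJ$ is singular. In that case the integrand is
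$\sum_j(1+a_j)/(1+ta_j)\le2d$, where $a_j\in[-1,1]$ are the eigenvalues of
$iV^{-1}J$.

Log-determinants are scalar logarithms of rational numbers, and
\eqref{eq:log} covers these as well. Therefore $f$, $F$, and distances can be
evaluated to within $2^{-k}$ in time polynomial in $k$, $u$, and the lengths
of the matrices involved. The same is true of
\[
 \Exp_x(\Delta)=x\exp(x^{-1}\Delta)\qquad\text{and}\qquad
 c\,\exp[s\ln(c^{-1}\bar c)] ,
\]
the second being the intermediate centers. In all our uses, the exponent is
similar to a symmetric matrix of norm $O(u)$, by a similarity with condition
number $2^{O(u)}$. Polynomially many Taylor terms then suffice.

\subsection{Newton steps and rounding}
The Riemannian gradient and Hessian of $F$ at $x$ are the ordinary gradient and
Hessian of $F\circ\Exp_x$ at zero. Use the independent matrix entries of the
tangent vector as coordinates. Near zero, the third derivatives are at most
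$2^{O(u)}$. Finite differences with step $2^{-k-O(u)}$ therefore give the
gradient and Hessian to within $2^{-k}$, from $O(N^4)$ values of $F$ computed
to within $2^{-O(k+u)}$.

By \eqref{eq:sc}, the Hessian in these coordinates is at least $2^{-O(u)}I$.
Solving the rational linear system with $k=O(u)$ gives the exact damped update
to any prescribed accuracy of the form $2^{-O(u)}$. That update satisfies the
conditioning bounds above. A fixed grid of mesh $2^{-c_3u}$, with $c_3$ a large
absolute constant, thus contains a computable point of $\cD$ at which $F$
exceeds its value at the exact update by at most $10^{-3}r^{-2}$. This point is
a Newton step in the sense of Section~\ref{sec:alg}, and it satisfies the
constraints exactly.

Intermediate centers are placed at spacings of at most $1/60$ and rounded to
the same grid. Their spacings remain at most $1/30$, and the last center
$\bar c$ is already on the grid. The grid never changes, so the lengths of the
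iterates and centers stay polynomial. The parameter $\tau$ is a product of
polynomially many rational numbers of polynomial length. Each of the
polynomially many steps therefore costs polynomially many bit operations.

\end{document}
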